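\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\N}{\mathbb N}
\newcommand{\dimH}{\dim_{\rm H}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cG}{\mathcal G}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}

\begin{document}

\title[Recurrent sets beyond the zero-one law]{Hausdorff dimensions of the recurrent sets beyond the zero-one law}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $R_n(x)$ be the first time at which the prefix of length $n$ of a sequence $x$ reappears. Kim and Li proved that prescribing the lower and upper limits of $\log R_n(x)/\varphi(n)$, with $\varphi$ increasing, defines a subset of the full shift of Hausdorff dimension zero or one. We obtain the zero-one law for every positive $\varphi$ and give versions for subshifts. We then prove a variational formula for the dimension of the set defined by any condition on $(R_n(x))$ that is insensitive to factors $1+o(1)$ in $n$ and in $R_n$. It holds in every almost sofic subshift and covers the linear scale, where the zero-one law breaks down.
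\end{abstract}

\maketitle

\section{Introduction}

Fix $m\ge2$ and let $\sigma$ be the shift on $\Sigma=\{0,\dots,m-1\}^{\N}$. Two points of $\Sigma$ are at distance $m^{-k}$ if their longest common prefix has length $k$. Throughout, $X\subset\Sigma$ is a subshift with topological entropy $h(X)>0$. Its Hausdorff dimension is $\dimH X=h(X)/\log m$ by \cite{Fu}. For a sequence $x$ over any alphabet, write $x|_n=x_1\cdots x_n$ and
$$R_n(x)=\inf\{j\ge1:(\sigma^jx)|_n=x|_n\},\qquad R(x)=(R_n(x))_{n\ge1}.$$
Given $\varphi:\N\to(0,\infty)$ and $0\le\alpha\le\beta\le\infty$, put
$$E^\varphi_{\alpha,\beta}(X)=\Big\{x\in X:\liminf_{n\to\infty}\frac{\log R_n(x)}{\varphi(n)}=\alpha,\ \limsup_{n\to\infty}\frac{\log R_n(x)}{\varphi(n)}=\beta\Big\}.$$

By the theorem of Ornstein and Weiss \cite{OW}, the return times of a typical point of an ergodic measure grow exponentially, at a rate equal to the entropy. Feng and Wu \cite{FW} showed that every other pair of lower and upper exponential rates occurs on a subset of $\Sigma$ of dimension one, and Peng \cite{Peng} treated polynomial rates. These papers count only non-overlapping returns. The theorem of Feng and Wu was extended to conformal repellers \cite{SW}, systems with specification \cite{LS} and beta-transformations \cite{BaL}, and recently by Takahasi \cite{Ta} to subshifts with (W$'$)-specification.

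Kim and Li \cite{KL} considered general increasing $\varphi$. With
$$\delta=\liminf_{n\to\infty}\frac{\varphi(n)}{\log n},\qquad \gamma=\limsup_{n\to\infty}\frac{\varphi(n)}{\log n},$$
they proved that $\dimH E^\varphi_{\alpha,\beta}(\Sigma)$ is one if $\alpha\ge1/\gamma$ and $\beta\ge1/\delta$, and zero otherwise. Our first theorem removes monotonicity. One more parameter appears:
$$\kappa=\limsup_{n\to\infty}\frac{\varphi^*(n)}{\varphi(n)},\qquad\text{where }\varphi^*(n)=\max_{k\le n}\varphi(k).$$

The subshift $X$ is \emph{almost sofic} \cite{Pe} if it contains sofic shifts of entropy arbitrarily close to $h(X)$. Sofic shifts, beta-shifts and $S$-gap shifts are examples. We call a set $\cG$ of words of $X$ a \emph{gluing family} with gap $t$ if for all $u,v\in\cG$ there is a word $w$ with $|w|\le t$ and $uwv\in\cG$. Its growth rate is $\limsup_q q^{-1}\log\#\cG_q$, where $\cG_q$ is the set of its words of length $q$.

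\begin{theorem}\label{law}
Assume one of the following.
\begin{enumerate}
\item[(a)] $X$ is an irreducible sofic shift in which every word has at least two one-letter extensions to the right, for instance $X=\Sigma$, and $\varphi$ is arbitrary.
\item[(b)] $X$ is almost sofic and $\varphi(n+1)/\varphi(n)\to1$.
\item[(c)] $X$ has gluing families of growth rate arbitrarily close to $h(X)$, and $\varphi(n')/\varphi(n)\to1$ whenever $n\to\infty$ and $n'/n\to1$.
\end{enumerate}
Then, with $1/0=\infty$, $1/\infty=0$ and $\infty\cdot0=0$,
$$\dimH E^\varphi_{\alpha,\beta}(X)=\begin{cases}\dimH X&\text{if }\alpha\ge1/\gamma\text{ and }\beta\ge\max\{1/\delta,\kappa\alpha\},\\ 0&\text{otherwise.}\end{cases}$$
\end{theorem}

Case (a) contains the theorem of Kim and Li, where $\kappa=1$. Case (c) with $\varphi(n)=n$ contains the one-sided case of \cite[Theorem 1.1]{Ta}, since the words of $X$ formed by joining Takahasi's good words with gaps of at most his gap size are a gluing family of growth rate $h(X)$.

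The logarithm hides what happens when $R_n$ is comparable to $n$. There intermediate dimensions occur, as Tan and Wang \cite{TW} and Zheng and Wu \cite{ZW} found for two particular recurrence exponents (see also \cite{Bu}). Our main theorem treats general asymptotic conditions, at all scales.

Let $\cR$ be the set of unbounded nondecreasing sequences of positive integers. Thus $R(x)\in\cR$ exactly when $x$ is recurrent and not periodic. For $r,r'\in\cR$, write $r\approx r'$ if for every $\lambda>1$ and all large $n$,
$$r_n\le\lambda r'_{\lceil\lambda n\rceil}\quad\text{and}\quad r'_n\le\lambda r_{\lceil\lambda n\rceil}.$$
This is an equivalence relation. A sequence $x$ with $R(x)=r$ is constant on each connected component of the graph on $\N$ with edges
$$\{k,k+r_n\},\qquad 1\le k\le n<\infty.$$
Let $g(r)_p$ be the least element of the component of $p$, and let $D(r)$ be the lower density of $\{p:g(r)_p=p\}$. So $D(r)$ is the proportion of digits that $r$ leaves free. Call $r$ \emph{admissible} if the sequence $g(r)\in\N^\N$ satisfies $R(g(r))=r$. Neither notion involves $X$ or $m$.

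\begin{theorem}\label{main}
Let $X$ be almost sofic and let $\cP\subset\cR$ be any union of $\approx$-classes. Then, with $\sup\emptyset=0$,
$$\dimH\{x\in X:R(x)\in\cP\}=\dimH X\cdot\sup\{D(r):r\in\cP\text{ admissible}\}.$$
\end{theorem}

In particular, the ratio of this dimension to $\dimH X$ is the same for all almost sofic $X$. The condition $\cP$ may force successive returns to overlap. Such returns constrain earlier digits, so they cannot be produced by inserting prefixes into a given sequence, which is the method of \cite{FW,KL,Ta}.

As an application we obtain the analogue of the Kim--Li theorem at the linear scale. For $s,t>0$ let
$$f(s,t)=\frac{s}{s+1}\Big(1-\frac1{t-s}\Big)\ \text{ if }t>s+1,\qquad f(s,t)=0\ \text{ otherwise}.$$
A positive function $c$ is \emph{slowly varying} if $c(n')/c(n)\to1$ as $n\to\infty$, uniformly for $n\le n'\le2n$.

\begin{corollary}\label{linear}
Let $X$ be almost sofic and let $c$ be slowly varying, with lower limit $c_->0$ and upper limit $c_+<\infty$. For $0<\alpha\le\beta<\infty$, the set
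$$\Big\{x\in X:\liminf_{n\to\infty}\frac{R_n(x)}{nc(n)}=\alpha,\ \limsup_{n\to\infty}\frac{R_n(x)}{nc(n)}=\beta\Big\}$$
has Hausdorff dimension
$$\dimH X\cdot\min\Big\{f(\alpha c_+,\beta c_+),\ \max_{s\ge\alpha c_-}f(s,\beta c_-)\Big\}.$$
\end{corollary}

For $c\equiv1$ the minimum is $f(\alpha,\beta)$, the value found in \cite{ZW} for beta-transformations. Finally, two natural strengthenings of our theorems are false.

\begin{proposition}\label{sharp}
{\rm(i)} If $X$ is an irreducible sofic shift not covered by {\rm(a)}, the conclusion of Theorem \ref{law} fails for $\varphi(n)=2^n$ and $\alpha=\beta=1$.

{\rm(ii)} There is an admissible $r$ with $D(r)>0$ such that
$$\dimH\{x\in\{0,1\}^\N:R_n(x)/r_n\to1\}=0.$$
Thus $\approx$ cannot be replaced by asymptotic equality in Theorem \ref{main}.
\end{proposition}

\section{Proof of the main results}

Intervals of positions are intervals of integers. For $j\ge1$ let $Z_x(j)$ be the length of the longest common prefix of $x$ and $\sigma^jx$, so that $R_n(x)=\inf\{j:Z_x(j)\ge n\}$. We call $I_x(j)=(j,j+Z_x(j)]$ a \emph{copy}. A position $p$ is \emph{new} if $x_p\notin\{x_1,\dots,x_{p-1}\}$. A copy contains no new position.

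If $j<j'$ and $i=j'-j$, comparing $x_{i+k}$ and $x_k$ with $x_{j'+k}$ gives
\begin{equation}\label{overlap}
i+Z_x(i)\ge\min\{Z_x(j),\,i+Z_x(j')\},
\end{equation}
with equality if $i\le Z_x(j)<i+Z_x(j')$.

Let $U_k(x)$ be the union of the copies $I_x(j)$ with $Z_x(j)\ge j/k$. Let $\Delta(x)$ be the infimum over $k\ge1$ of the lower density of $\N\setminus U_k(x)$. If $Z_x(j)\ge j$, at most $j$ of the first $j+Z_x(j)$ positions lie outside $U_1(x)$. Hence
\begin{equation}\label{K}
\Delta(x)>0\ \Longrightarrow\ Z_x(j)\le Kj\ \text{ for some $K$ and all $j$}.
\end{equation}

We begin with the upper bound. Like those of \cite{BuL,ZW}, it counts the digits outside the repeated blocks.

\begin{proposition}\label{upper}
For every subshift $X$ and every $d\ge0$,
$$\dimH\{x\in X:\Delta(x)\le d\}\le d\dimH X.$$
\end{proposition}

\begin{proof}
Fix $\eta>0$. By countable stability we may fix $k$ and consider those $x$ for which $\#([1,N]\setminus U_k(x))\le(d+\eta)N$ for infinitely many $N$. Take such an $N$.

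If $Z_x(j)\ge j/k$ and $I_x(j)\cap[1,N]$ has fewer than $\eta N/k$ elements, then it lies among the first $2\eta N$ or the last $\eta N$ positions of $[1,N]$. So the sets $I_x(j)\cap[1,N]$ with at least $\eta N/k$ elements cover all but $(d+4\eta)N$ positions. A minimal subfamily with the same union covers each point at most twice, and so has at most $T=2k/\eta$ members.

The word $x|_N$ is determined by the endpoints of these intervals and the words in the gaps between them. Choose $C\ge1$ such that $X$ has at most $Ce^{(h(X)+\eta)n}$ words of each length $n$. There are then at most
$$(N+1)^{2T}C^{T+1}e^{(h(X)+\eta)(d+4\eta)N}$$
possibilities for $x|_N$. The corresponding cylinders, for all $N\ge N_0$, cover our set for every $N_0$. Its dimension is therefore at most $(h(X)+\eta)(d+4\eta)/\log m$. Let $\eta\to0$.
\end{proof}

\begin{proof}[Proof of the zero-dimensional part of Theorem \ref{law}]
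Suppose that $E^\varphi_{\alpha,\beta}(X)$ has positive dimension. By Proposition \ref{upper} and \eqref{K}, it contains a point with $R_n(x)\ge n/K$ for all $n$. This gives $\alpha\ge1/\gamma$ and $\beta\ge1/\delta$.

The inequality $\beta\ge\kappa\alpha$ is trivial unless $0<\alpha\le\beta<\infty$. In that case $\delta>0$, so $\varphi\to\infty$. Choose $n'\le n$ with $\varphi(n')=\varphi^*(n)$. Then $n'\to\infty$ and
$$\log R_n(x)\ge\log R_{n'}(x)\ge(\alpha-o(1))\varphi^*(n),$$
whence $\beta\ge\kappa\alpha$.
\end{proof}

For lower bounds we use the mass distribution principle \cite{Fa} and the following facts from \cite[Chapters 3 and 4]{LM}. A sofic shift contains an irreducible sofic shift $Y$ of the same entropy, and every proper subshift of $Y$ has smaller entropy. The shift $Y$ consists of the labels of the infinite paths in a finite strongly connected graph, its minimal right-resolving presentation. In this graph the edges leaving a vertex have distinct labels, and each vertex is the common endpoint of all paths carrying a suitable word of $Y$. The number of loops of length $q$ at a fixed base vertex is $e^{(h(Y)+o(1))q}$ as $q\to\infty$ through multiples of the period of the graph. The labels of all loops at that vertex form a gluing family with gap $0$.

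We also need a grid. Let $\tau$ be nondecreasing and unbounded, with $\tau(a)=o(a)$. Start from an integer $a_1$ with $\tau(a_1)\ge1$ and set $a_{k+1}=a_k+\lceil\sqrt{a_k\tau(2a_k)}\,\rceil$. Then
\begin{equation}\label{grid}
\frac{a_{k+1}}{a_k}\to1,\qquad a_{k+1}-a_k\ge\sqrt{a_k},\qquad \tau(a_{k+1})=o(a_{k+1}-a_k).
\end{equation}

The next lemma follows the insertion method of \cite{FW}, as developed in \cite{KL,Ta}. We add a halving argument to remove unwanted returns.

\begin{lemma}\label{super}
Let $X$ be as in {\rm(a)}, {\rm(b)} or {\rm(c)}, and let $\psi$ be positive and nondecreasing with $\psi(n)/n\to\infty$. Then the set of $y\in X$ such that
$$\psi(n-\rho_n)\le R_n(y)\le(1+o(1))\psi(n)\quad\text{for large }n$$
has dimension $\dimH X$. Here $\rho_n$ denotes nonnegative integers, depending on $y$, with $\rho_n=0$, $\rho_n=O(1)$ or $\rho_n=o(n)$ in the three cases respectively.
\end{lemma}

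\begin{proof}
Let $0<h'<h(X)$ and take a gluing family $\cG$ with gap $t$ and growth rate greater than $h'$. In cases (a) and (b) we take loop labels. In case (a) we use the presentation of $X$ itself, in which at least two edges leave each vertex. Choose $q$ such that, with $Q=2(q+t)$,
$$A:=\lfloor(\#\cG_q-Q)/m^{t+1}\rfloor\ge e^{h'(q+t)}.$$
Fix $u_0\in\cG$ with $|u_0|\ge Q$. By the pigeonhole principle, for each $u\in\cG$ we can fix one word $w$ with $|w|\le t$ and $A$ words $g\in\cG_q$, none occurring in $u_0|_Q$, such that $uwg\in\cG$. Passing from $u$ to one of these words $uwg$ is a \emph{step}. Steps have two properties.
\begin{itemize}
\item The word $u_0|_Q$ does not occur within a run of steps, since an occurrence would contain a whole word $g$.
\item A period of $u$ is a period of $uwg$ for at most one $g$, and $A\ge2$. So any $S$ periods can be destroyed in at most $1+\log_2S$ steps.
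\end{itemize}

Let $\tau(a)=\max\{n:\psi(n)\le a\}$, with $\max\emptyset=0$. Take $(a_k)$ as in \eqref{grid} and put $n_k=\tau(a_k)$. To construct $y$, start with $u_0$ and destroy all its periods smaller than $|u_0|$. Let $C_0\ge Q$ be the length of the resulting word. Then, for $k=k_0,k_0+1,\dots$ with $k_0$ large, do the following.
\begin{enumerate}
\item Make arbitrary steps until the length is at least $a_k$.
\item Glue on a word $v_k\in\cG$ of length $n_k+o(n_k)\le2n_k$ which begins with $y|_{n_k}$ but is not a prefix of $y$. It occupies $(\ell_k,\ell_k+|v_k|]$, where $a_k\le\ell_k\le a_k+Q$.
\item Destroy all periods in $[\ell_k,\ell_k+|v_k|)$, using $O(\log n_k)$ steps.
\end{enumerate}
The choices in (2) and (3) are made by fixed rules. By \eqref{grid}, stage $k$ ends at $a_k+o(a_{k+1}-a_k)$.

The word $v_k$ is found as follows. In case (a), follow the path labelled $y|_{n_k}$ from the base vertex, take an edge whose label is not $y_{n_k+1}$, and return by a shortest path. In case (b), complete that path to a loop by a shortest path, and add a step such that the result is not a prefix of $y$. In case (c), add such a step to the shortest prefix of $y$ in $\cG$ of length at least $n_k$. Every earlier word $v_i$ with $a_i\le n_k$ has length at most $2\tau(n_k)$, so in this case $|v_k|\le n_k+2\tau(n_k)+2Q$. Consequently
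\begin{equation}\label{Zl}
Z_y(\ell_k)=n_k,\quad n_k+O(1),\quad n_k+o(n_k)
\end{equation}
in the three cases, and always $n_k\le Z_y(\ell_k)\le2n_k$. These estimates are uniform in $k_0$ and in the choices in (1).

Put $C_1=C_0+2Q$. We claim that if $Z_y(j)\ge C_1$ and $j$ is none of the $\ell_k$, then $j>\ell_k$ and $Z_y(j)\le n_k$ for some $k$. We argue by induction on $j$.

If $j<|u_0|$, or if $(j,j+Q]$ lies in a run of steps, then $Z_y(j)<C_0$. This covers every $j$ outside the intervals $[\ell_k-2Q,\ell_k+|v_k|)$, and in particular every $j\le2Q$. If $j=\ell_k-i$ with $1\le i\le2Q$, then \eqref{overlap} gives $\min\{Z_y(j),n_k\}\le i+Z_y(i)<C_1$, so $Z_y(j)<C_1$. Finally, suppose that $j=\ell_k+i$ with $1\le i<|v_k|$ and $Z_y(j)>n_k$. By (3), $i+Z_y(j)\le|v_k|+O(\log n_k)$, so $i=o(n_k)$. The induction hypothesis gives $Z_y(i)\le\max\{C_1,2\tau(i)\}=o(n_k)$. But \eqref{overlap} gives $i+Z_y(i)\ge n_k$, a contradiction for large $k_0$. This proves the claim.

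For large $n$ it follows that $R_n(y)=\ell_k$, where $k$ is least with $Z_y(\ell_k)\ge n$. Since $n_{k-1}<n$, we have $a_{k-1}<\psi(n)$, and so $\ell_k\le(1+o(1))\psi(n)$. Also $\ell_k\ge\psi(n_k)\ge\psi(n-\rho_n)$ with $\rho_n=\max\{n-n_k,0\}$, which has the required size by \eqref{Zl}.

Now choose the steps in (1) uniformly at random. They fill all but $o(N)$ of the first $N$ positions, and they can be read off successively from $y$. Every cylinder of length $N$ therefore has probability at most $A^{-(1-o(1))N/(q+t)}$. The dimension is at least $h'/\log m$, and we let $h'\to h(X)$.
\end{proof}

\begin{proof}[Proof of the full-dimensional part of Theorem \ref{law}]
We first find a nondecreasing $F$ with
\begin{equation}\label{F}
F(n)-\log n\to\infty,\qquad\liminf F/\varphi=\alpha,\qquad\limsup F/\varphi=\beta.
\end{equation}
If $\alpha=\infty$, take $F(n)=n(1+\varphi^*(n))$. Otherwise $\gamma>0$, so $\varphi$ is unbounded. Put
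$$G(n)=\max\{\log n+\sqrt{\log n},\ \alpha\varphi^*(n)\}.$$
Then $G/\varphi\ge\alpha$ and $\limsup G/\varphi=\max\{1/\delta,\kappa\alpha\}\le\beta$. Take a sequence of integers $n\to\infty$ with $\varphi(n)/\log n\to\gamma$, and replace each $n$ by an $n'\le n$ with $\varphi(n')=\varphi^*(n)$. As $\alpha\ge1/\gamma$, this gives an infinite set $S$ along which $\varphi\to\infty$ and $G/\varphi\to\alpha$.

Choose integers $b_1<b'_1<b_2<b'_2<\cdots$ and numbers $H_k$ inductively. If $\beta=\infty$, put $H_k=k\varphi^*(b_k)$. If $\beta<\infty$, then $\varphi\to\infty$, so we can choose $b_k$ with $\varphi(b_k)=\min_{n\ge b_k}\varphi(n)$, and we put $H_k=\beta\varphi(b_k)$. In both cases choose $b'_k\in S$ with $\varphi(b'_k)\ge kH_k$. Let $H=H_k$ on $[b_k,b_{k+1})$ and $H=0$ before $b_1$. Then $H$ is nondecreasing, $\limsup H/\varphi=\beta$, and $H/\varphi\to0$ along $(b'_k)$. So $F=\max\{G,H\}$ satisfies \eqref{F}.

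Lemma \ref{super} with $\psi=e^F$ gives a set of full dimension on which
$$F(n-\rho_n)\le\log R_n(y)\le(1+o(1))F(n).$$
In each case $\varphi(n-\rho_n)\sim\varphi(n)$. Moreover, the least $n'$ with $n'-\rho_{n'}\ge n$ satisfies $\varphi(n')\sim\varphi(n)$ and $\log R_{n'}(y)\ge F(n)$. Hence $\log R_n(y)/\varphi(n)$ has the same lower and upper limits as $F/\varphi$.
\end{proof}

We turn to Theorem \ref{main}. If $r=R(x)\in\cR$, then $x$ is a letter-to-letter image of $g(r)$. Hence $r_n\le R_n(g(r))\le r_n$, so $r$ is admissible. Moreover, $D(r)$ is at least the lower density of the new positions of $x$.

For $r\in\cR$, let $n_1<n_2<\cdots$ now denote the integers $n$ with $r_{n+1}>r_n$. We call $\ell_i=r_{n_i}$ the \emph{records} of $r$. If $r=R(x)$, then $Z_x(\ell_i)=n_i$.

The proof uses two lemmas. The first discards most returns of a sequence and slightly shortens the others, in a way that respects all their overlaps.

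\begin{lemma}\label{sparse}
Let $x$ be a sequence over any alphabet with $R(x)\in\cR$ and $\Delta(x)>0$. There are $z\in\N^\N$ and $J\subset\N$ such that:
\begin{enumerate}
\item[(i)] $R(z)\in\cR$ and $R(z)\approx R(x)$;
\item[(ii)] the new positions of $z$ have lower density at least $\Delta(x)$, and $z_p=p$ at each of them;
\item[(iii)] $\#(J\cap[1,N])=O(\sqrt N)$, and every position of $z$ which is not new lies in $I_z(j)$ for some $j\in J$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $Z=Z_x$. Choose a nondecreasing sequence of positive integers $k(N)\to\infty$, growing so slowly that
$$\#\big([1,N]\setminus U_{k(N)}(x)\big)\ge(\Delta(x)-o(1))N.$$
Put $\tau(0)=0$ and $\tau(j)=\max\{\sqrt j,\max_{i\le j}i/k(i)\}$. This function is nondecreasing and $o(j)$. Take $(a_k)$ as in \eqref{grid}. Let
$$J_1=\{j\ge1:Z(j)\ge\tau(j)\}.$$
Let $J_2$ consist of the largest record of $R(x)$ in each interval $[a_k,a_{k+1})$ that contains one, and put $J=J_1\cup J_2$.

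If $j<j'$ lie in $J_1$, then $(K+1)(j'-j)\ge\sqrt j$ by \eqref{overlap} and \eqref{K}. Together with \eqref{grid}, this gives $\#(J\cap[1,N])=O(\sqrt N)$. For $j\in J_1\cap[1,N]$ we have $I_x(j)\subset U_{k(N)}(x)$. By \eqref{grid}, the copies with $j\in(J_2\setminus J_1)\cap[1,N]$ have total length $o(N)$. So the complement of $\bigcup_{j\in J}I_x(j)$ has lower density at least $\Delta(x)$.

Let $B(p)=\max\{n:R_n(x)+n\le p\}$, with $\max\emptyset=0$, and $t(p)=\tau(B(p))$. Both functions are nondecreasing. Define
$$V(p)=\{j\in J:\ j<p,\ \ p+t(p)\le j+Z(j)\}.$$
The key property is
\begin{equation}\label{closed}
j,j'\in V(p),\ j<j'\quad\Longrightarrow\quad j'-j\in V(p-j).
\end{equation}
Indeed, let $i=j'-j$. Since $R_{p-j}(x)\le j$, we have $i<p-j\le B(p)$. By \eqref{overlap}, $i+Z(i)\ge p-j+t(p)$. Hence $Z(i)\ge t(p)\ge\tau(i)$, so $i\in J_1$. As $t(p)\ge t(p-j)$, we get $i\in V(p-j)$.

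Put $z_p=p$ if $V(p)=\emptyset$, and $z_p=z_{p-\min V(p)}$ otherwise. By \eqref{closed} and induction, $z_p=z_{p-j}$ for \emph{every} $j\in V(p)$. The new positions are those with $V(p)=\emptyset$, which proves (ii). If $j\in V(p)$, then $j\in V(p')$ for all $p'\in(j,p]$, and so $p\in I_z(j)$. This proves (iii).

By induction $x_p=x_{z_p}$, so $R_n(z)\ge R_n(x)$. Conversely, for large $n$ let $\ell_i\in J_2$ lie in the same interval $[a_k,a_{k+1})$ as $R_n(x)$. Then $n_i\ge n$ and $\ell_i=(1+o(1))R_n(x)$. For $p\le\ell_i+n_i$ we have $B(p)\le n_i$. Thus $\ell_i\in V(p)$ whenever $\ell_i<p\le\ell_i+n_i-\tau(n_i)$, and $Z_z(\ell_i)\ge(1-o(1))n$. This proves (i).
\end{proof}

The second lemma transfers $z$ to $X$. Letters are replaced by long words, and most letters are erased so that the time scale is preserved.

\begin{lemma}\label{realize}
Let $X$ be almost sofic, and let $x$ and $z$ be as in Lemma \ref{sparse}. Then
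$$\dimH\{y\in X:R(y)\in\cR,\ R(y)\approx R(z)\}\ge\Delta(x)\dimH X.$$
\end{lemma}

\begin{proof}
\emph{Step 1: a code.} This step is a standard marker construction. Let $0<h'<h(X)$ and take an irreducible sofic $Y\subset X$ with $h(Y)>h'$. For a large multiple $k$ of the period there are $e^{(h(Y)+o(1))k}$ loop labels of length $k$. At most $e^{(h(Y)/2+o(1))k}$ of them are proper powers, so we can fix one, $u$, which is not. Let $W$ consist of the words $uuu_1\cdots u_k$, where the $u_i$ are loop labels of length $k$ that are not cyclic permutations of $u$. These words have length $q=k(k+2)$, all their infinite concatenations lie in $X$, and $\#W-3\ge e^{h'q}$ if $k$ is large.

An occurrence of $uu$ in such a concatenation contains one of the constituent blocks of length $k$. That block is a cyclic permutation of $u$, hence equals $u$. Since $u$ occurs in $uu$ only as a prefix and as a suffix, the occurrence is aligned with the blocks. It follows that a word of $W$ can occur in a concatenation only as one of its factors.

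Reserve three words $w_*,w_0,w_1\in W$ and call the others \emph{ordinary}. For $s\ge2$ fix a \emph{marker} $M_s$, a concatenation of $O(\log s)$ words from $\{w_0,w_1\}$, such that no marker is a prefix of another.

\emph{Step 2: the points $y$.} For $p\ge2$, let the \emph{source} $s(p)$ be the least $s\ge2$ such that $z|_s$ is a suffix of $z|_p$. Then $s(s(p))=s(p)$ and
\begin{equation}\label{source}
z_{p-1}z_p=z_{s(p)-1}z_{s(p)},\qquad s(j+i)=s(i)\quad(2\le i\le Z_z(j)).
\end{equation}
Call $p\ge2$ \emph{plain} if $p-1$ and $p$ are both new. In that case $s(p)=p$. List the plain positions as $p_1<p_2<\cdots$. For each $s$ with $s(s)=s$, put
$$\theta_s=\begin{cases}
\text{an arbitrary ordinary word}&\text{if }s=p_i,\ q\mid i,\\
\text{the empty word}&\text{if }s=p_i,\ q\nmid i,\\
M_s&\text{if $s$ is not plain and }z_s\ne z_1,\\
M_sw_*&\text{if $s$ is not plain and }z_s=z_1.
\end{cases}$$
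Set $\theta_1=w_*$ and $\theta_p=\theta_{s(p)}$ for $p\ge2$, and let $y=\theta_1\theta_2\cdots$. The length $L(N)=|\theta_1\cdots\theta_N|$ does not depend on the ordinary words chosen.

\emph{Step 3: $L(N)\sim N$.} Put $e(N)=\sum_{p=2}^N(|\theta_p|-1)$. By (iii), the positions in $[1,N]$ which are not new can be partitioned into $O(\sqrt N)$ intervals $(j,j+k_j]$ with $1\le k_j\le Z_z(j)$. To see this, take a minimal cover by the sets $I_z(j)\cap[1,N]$ with $j\in J$, and cut each set where the next begins.

By \eqref{source}, such an interval contributes $e(k_j)+O(\log N)$ to $e(N)$. A new position $p\ge2$ which is not plain immediately follows one of these intervals, and contributes $O(\log N)$. The plain positions together contribute at most $q$ in absolute value. Hence
\begin{equation}\label{rec}
|e(N)|\le O(\sqrt N\log N)+\sum_j|e(k_j)|.
\end{equation}
By (ii), $\sum_jk_j\le\xi N$ for large $N$, where $\xi=1-\Delta(x)/2<1$. Induction in \eqref{rec} gives $e(N)=O(N)$. Let $\omega=\limsup|e(N)|/N$. For each $\eps>0$ we have $|e(n)|\le(\omega+\eps)n+C_\eps$ for all $n$. Since the sum in \eqref{rec} has $O(\sqrt N)$ terms, we get $\omega\le\xi(\omega+\eps)$. So $\omega=0$ and $L(N)\sim N$. In particular $y$ is infinite and lies in $X$.

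\emph{Step 4: the returns of $y$.} By Step 1, $w_*$ occurs in $y$ only at the end of the words $\theta_p$ with $z_p=z_1$. So $Z_y(i)\ge q$ only if $i=i_j:=L(j+1)-q$ for some $j\ge1$ with $Z_z(j)\ge1$.

For $p\ge1$ let $p^+$ be the least index greater than $p$ with $\theta_{p^+}$ nonempty. Since $L(p^+-1)=L(p)$, Step 3 gives $L(p^+)\sim p$. We claim that
\begin{equation}\label{Zy}
L(n)\le Z_y(i_j)<L(n^+)\qquad\text{if }n=Z_z(j)\ge1.
\end{equation}
The first inequality follows from \eqref{source}. For the second it suffices to show that neither of $\theta_{n^+}$ and $\theta_{(j+n)^+}$ is a prefix of the other.

If $s(p)$ is plain, then $z_p=z_{p-1}+1$ by (ii) and \eqref{source}. Now $z_n=z_{j+n}$ and $z_{n+1}\ne z_{j+n+1}$. So we can write $\{n,j+n\}=\{a,b\}$ with $s(a+1)$ not plain. Then $a^+=a+1$, and $\theta_{a^+}$ begins with $M_{s(a^+)}$. If $b^+=b+1$, then $z_{b^+}\ne z_{a^+}$. If $b^+>b+1$, all positions strictly between $b$ and $b^+$ have plain sources, so $z_{b^+-1}>z_b=z_{a^+-1}$. In both cases $s(b^+)\ne s(a^+)$ by \eqref{source}. Thus $\theta_{b^+}$ is ordinary or begins with a different marker, and \eqref{Zy} follows.

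From \eqref{Zy} we obtain, for every $n\ge1$,
$$R_{L(n)}(y)\le L(R_n(z)+1)-q\le R_{L(n^+)}(y).$$
By Step 3, $R(y)\in\cR$ and $R(y)\approx R(z)$.

\emph{Step 5: dimension.} Choose the ordinary words independently and uniformly. There are at least $(\Delta(x)-o(1))N$ plain positions up to $N$, so $y|_{L(N)}$ determines at least $(\Delta(x)-o(1))N/q$ of these choices. As $L(N)\sim N$, every cylinder of length $N$ has probability at most $e^{-h'(\Delta(x)-o(1))N}$. Apply the mass distribution principle and let $h'\to h(X)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $d$ be the supremum in the statement. Suppose that $R(x)\in\cP$ and $\Delta(x)>0$. For the sequence $z$ of Lemma \ref{sparse}, $R(z)$ is an admissible element of $\cP$ and $D(R(z))\ge\Delta(x)$. So $\Delta(x)\le d$ whenever $R(x)\in\cP$, and Proposition \ref{upper} gives the upper bound.

Conversely, let $r\in\cP$ be admissible with $D(r)>0$, and put $x=g(r)$. Then $R(x)=r$, and $\Delta(x)\ge D(r)$ because copies contain no new position. Lemmas \ref{sparse} and \ref{realize} give a set of points $y\in X$ with $R(y)\approx r$ whose dimension is at least $D(r)\dimH X$.
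\end{proof}

\begin{proof}[Proof of Corollary \ref{linear}]
Let $\cP$ consist of the $r\in\cR$ for which $r_n/(nc(n))$ has lower limit $\alpha$ and upper limit $\beta$. By slow variation, $\cP$ is a union of $\approx$-classes. Let $d$ be the minimum in the statement. We show that $d$ is the supremum in Theorem \ref{main}.

Let $r\in\cP$ and $s_i=\ell_i/n_i$. Since $\ell_{i+1}=r_{n_i+1}=r_{n_{i+1}}$, the ratios $n_{i+1}/n_i$ are bounded. Hence
$$\liminf s_i/c(n_i)=\alpha,\qquad \ell_{i+1}\le(\beta+o(1))n_ic(n_i).$$
Suppose that $\ell_{k+1}-\ell_k\le Tn_k$ for $i_0\le k<i$, where $T\ge1$. No point of $(\ell_k,\ell_k+n_k]$ is the least element of its component. So the proportion of least elements in $[1,\ell_i+n_i]$ is at most
\begin{equation}\label{prop}
\frac{s_i}{s_i+1}\Big(1-\frac1T\Big)+\frac{\ell_{i_0}}{\ell_i}.
\end{equation}
Fix $\eps>0$. Take $i_0$ large and fixed, $T=\max\{1,(\beta-\alpha)c_++\eps\}$, and $i\to\infty$ with $s_i\le\alpha c_++\eps$. Letting $\eps\to0$ gives $D(r)\le f(\alpha c_+,\beta c_+)$.

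For the other bound, fix $\eps>0$, a number $A>\sup n_{i+1}/n_i$ and an integer $H>\sup s_i/\eps$. By slow variation, there are arbitrarily large $N$ such that $\ell_{k+1}\le(\beta c_-+\eps)n_k$ whenever $N/A^{H+1}\le n_k\le N$. The numbers
$$S_h=\min\{s_k:N/A^h\le n_k\le N\}\qquad(1\le h\le H+1)$$
are nonincreasing, so $S_{h+1}\ge S_h-\eps$ for some $h\le H$. Let $i$ attain $S_h$, and let $i_0$ be the first index with $n_{i_0}\ge N/A^{h+1}$. Then \eqref{prop} applies with $T=\max\{1,\beta c_--s_i+2\eps\}$ and $\ell_{i_0}/\ell_i=O(1/A)$. Also $s_i\ge\alpha c_--\eps$. Letting $N\to\infty$, then $A\to\infty$ and $\eps\to0$, gives $D(r)\le\max_{s\ge\alpha c_-}f(s,\beta c_-)$. Thus $D(r)\le d$.

Now assume $d>0$, and let the maximum over $s$ be attained at $s=u_0c_-$. Then $u_0\ge\alpha$ and $(\beta-u_0)c_->1$. Choose disjoint intervals $[N_k/k,kN_k]$, $k\ge2$, tending to infinity, on which $c\to c_+$ uniformly. Let $u(n)=u_0$ outside these intervals and $u(N_k)=\alpha$, and interpolate linearly in $\log n$. Then $u$ is slowly varying. Starting from a large $n_1$, put
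$$n_{i+1}=\lceil\beta n_i/u(n_i)\rceil,\qquad\ell_i=\lceil u(n_i)c(n_i)n_i\rceil,$$
and let $r_n=\ell_i$ for $n_{i-1}<n\le n_i$, where $n_0=0$. We have $\ell_{i+1}\sim\beta c(n_i)n_i$, so $r\in\cP$ and $\ell_{i+1}>\ell_i+n_i$.

The new positions of $g(r)$ are therefore exactly those outside the intervals $(\ell_i,\ell_i+n_i]$. Each copy lies in a single one of these intervals, so $r$ is admissible. Since $n_1+\dots+n_i\sim\beta n_i/(\beta-u(n_i))$,
$$D(r)=\liminf_{i\to\infty}\Big(1-\frac{n_1+\dots+n_i}{\ell_i+n_i}\Big)=\liminf_{i\to\infty}f\big(u(n_i)c(n_i),\beta c(n_i)\big).$$
Where it is positive, $f(uc,\beta c)$ is increasing in $c$ and log-concave in $u$. Outside the chosen intervals, the terms are thus at least $f(u_0c_-,\beta c_-)-o(1)$. Inside them, they are at least $\min\{f(\alpha c_+,\beta c_+),f(u_0c_+,\beta c_+)\}-o(1)$. Hence $D(r)\ge d$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{sharp}]
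(i) Let $w$ be a word with only one extension. For $x\in E^\varphi_{1,1}(X)$ and large $n$ we have $R_n(x)<R_{n+1}(x)<\infty$, so $x|_n$ does not end with $w$. As $x$ is recurrent, $w$ does not occur in $x$ at all. So $E^\varphi_{1,1}(X)$ lies in a proper subshift and has dimension less than $\dimH X$, although $\gamma=\delta=\infty$ and $\kappa=1$.

(ii) We build $z\in\N^\N$ in stages, using new letters wherever nothing else is specified. At stage $k\ge1$ let $\ell=100^{k^2}$ and choose a new position $s$ with $2\le s\le\ell/4$. We arrange that every new position other than $1$ is chosen infinitely often. Put $u=z|_\ell$, $v=z|_{s-1}$ and $u'=z|_{\ell/2}$. Continue $z$ so that it begins with $uuvuu'$, has new letters from there up to position $5\ell$, and then reads $u\,uuv\,(z|_{4\ell})$.

This stage ends before $13\ell$. Hence the new positions have positive lower density and upper density one. So $r=R(z)$ is admissible, $D(r)>0$, and $\inf r_n/n>0$ by \eqref{K}. The letter $z_\ell$ is new, so $Z_z(j)\ge\ell$ only if one of the copies of $u$ written in the construction starts at $j+1$. Comparing these copies shows that stage $k$ produces five consecutive records, which we index from $1$ to $5$:
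$$\begin{array}{c|ccccc}
i&1&2&3&4&5\\\hline
\ell_i&\ell&2\ell+s-1&5\ell&6\ell&8\ell+s-1\\
n_i&\ell+s-1&3\ell/2&2\ell+s-1&7\ell/2+s-1&4\ell
\end{array}$$
The next record is $100^{(k+1)^2}$.

Let $y\in\{0,1\}^\N$ satisfy $R_n(y)/r_n\to1$. Then $Z_y(j)\le Kj$ for some $K$. For large $k$, the numbers $\ell'_i=R_{n_i}(y)$ satisfy $\ell'_i=\ell_i+o(\ell)$. They also satisfy $Z_y(\ell'_i)=n_i$ exactly, because $R_{n_i+1}(y)>R_{n_i}(y)$.

For $i=1,2$ put $j=\ell'_{i+3}-\ell'_{i+2}=\ell_i+o(\ell)$. The equality case of \eqref{overlap} gives $j+Z_y(j)=n_{i+2}$. Both $Z_y(j)$ and $Z_y(\ell'_i)$ exceed $\ell/2$. If $j\ne\ell'_i$, then \eqref{overlap} would give $(K+1)|j-\ell'_i|\ge\ell/2$, which is impossible for large $k$. Hence $\ell'_i=j=n_{i+2}-n_i=\ell_i$ for $i=1,2$. Since $\ell_2=\ell_1+n_1$, we conclude that
$$y_1=y_{\ell_2+1}=y_{\ell_1+n_1+1}\ne y_{n_1+1}=y_{\ell+s}=y_s.$$
Thus $y_s=1-y_1$ at every new position $s\ge2$ of $z$. These positions have upper density one, so the set of such $y$ has Hausdorff dimension zero.
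\end{proof}

\begin{thebibliography}{99}

\bibitem{BaL} J.-C. Ban and B. Li, \emph{The multifractal spectra for the recurrence rates of beta-transformations}, J. Math. Anal. Appl. 420 (2014), 1662--1679.

\bibitem{Bu} Y. Bugeaud, \emph{Remarks on uniform recurrence properties for beta-transformation}, arXiv:2512.02620.

\bibitem{BuL} Y. Bugeaud and L. Liao, \emph{Uniform Diophantine approximation related to $b$-ary and $\beta$-expansions}, Ergodic Theory Dynam. Systems 36 (2016), 1--22.

\bibitem{Fa} K. Falconer, \emph{Fractal Geometry: Mathematical Foundations and Applications}, Wiley, 1990.

\bibitem{FW} D.-J. Feng and J. Wu, \emph{The Hausdorff dimension of recurrent sets in symbolic spaces}, Nonlinearity 14 (2001), 81--85.

\bibitem{Fu} H. Furstenberg, \emph{Disjointness in ergodic theory, minimal sets, and a problem in Diophantine approximation}, Math. Systems Theory 1 (1967), 1--49.

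\bibitem{KL} D. H. Kim and B. Li, \emph{Zero-one law of Hausdorff dimensions of the recurrent sets}, Discrete Contin. Dyn. Syst. 36 (2016); arXiv:1510.00495.

\bibitem{LS} K.-S. Lau and L. Shu, \emph{The spectrum of Poincar\'e recurrence}, Ergodic Theory Dynam. Systems 28 (2008), 1917--1943.

\bibitem{LM} D. Lind and B. Marcus, \emph{An Introduction to Symbolic Dynamics and Coding}, Cambridge University Press, 1995.

\bibitem{OW} D. Ornstein and B. Weiss, \emph{Entropy and data compression schemes}, IEEE Trans. Inform. Theory 39 (1993), 78--83.

\bibitem{Peng} L. Peng, \emph{Dimension of sets of sequences defined in terms of recurrence of their prefixes}, C. R. Math. Acad. Sci. Paris 343 (2006), 129--133.

\bibitem{Pe} K. Petersen, \emph{Chains, entropy, coding}, Ergodic Theory Dynam. Systems 6 (1986), 415--448.

\bibitem{SW} B. Saussol and J. Wu, \emph{Recurrence spectrum in smooth dynamical systems}, Nonlinearity 16 (2003), 1991--2001.

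\bibitem{Ta} H. Takahasi, \emph{The recurrence spectrum for dynamical systems beyond specification}, arXiv:2509.01485.

\bibitem{TW} B. Tan and B.-W. Wang, \emph{Quantitative recurrence properties for beta-dynamical system}, Adv. Math. 228 (2011), 2071--2097.

\bibitem{ZW} L. Zheng and M. Wu, \emph{Uniform recurrence properties for beta-transformation}, Nonlinearity 33 (2020), 4590--4612.

\end{thebibliography}

\end{document}
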